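\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Small Sidon constants by counting]{Proportional subsets with small
Sidon constants: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pisier identified the Sidon sets as those that are proportionally
quasi-independent. Hare and Yang went further in torsion-free groups, showing
that the proportional subsets can be taken $n$-degree independent for any
$n$, or with Sidon constant as near to one as desired. We obtain their theorem
from one count of tuples. The count gives the explicit proportion
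$(8nS)^{-2}$, where $S$ is the Sidon constant, and also shows exactly which
groups with torsion satisfy the theorem. A short proof of Pisier's criterion,
which supplies the converse, is included.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a discrete abelian group and $G$ is its compact dual.
A set $E\subseteq\Gamma$ is Sidon when the supremum norm of each trigonometric
polynomial with frequencies in $E$ controls the $\ell^1$ norm of its
coefficients. The basic examples are the quasi-independent sets, and Pisier
\cite{P1,P2} showed that they govern the general case: $E$ is Sidon precisely
when every finite part of $E$ has a quasi-independent subset of comparable
size.

Hare and Yang \cite{HY} (see also \cite{Y}) strengthened this for torsion-free
$\Gamma$. They proved that the subsets can be chosen to satisfy no relation
with exponents bounded by a given $n$, and hence to have Sidon constant at
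most $1+\varepsilon$. Their argument combines the union theorem for Sidon sets
with an exponential integrability estimate to bound the number of relations in
a random subset. Markov's and Chebyshev's inequalities then produce a subset
with few relations, and a second extraction, based on binomial asymptotics,
produces one with none.

We replace these steps by one inequality. If $d$ is the largest size of an
$n$-degree independent subset of a finite set $F$ of non-trivial characters in
a torsion-free group, then
\begin{equation}\label{key}
|F|<8n\,\Bigl\|\sum_{\gamma\in F}\gamma\Bigr\|_{2d}.
\end{equation}
The reason is that any $2d$ elements of $F$ satisfy a relation involving at
least half of them, while relations are counted by moments. For a Sidon set
the norm in \eqref{key} is at most $S\sqrt{d|F|}$, so $d$ is comparable to
$|F|$. No subset has to be constructed, and the union theorem is not needed.

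Several ingredients are borrowed. Deleting a maximal relation and counting
relations by integration belong to the proofs of Pisier and Bourgain
\cite{Bo}; Kahane's account \cite{Ka} counts them by moments, as we do. The
link between small dimension and large moments is familiar in additive
combinatorics. Bateman and Katz \cite{BK} and Bloom \cite{Bl} establish such
links by sampling, and Shkredov \cite[Theorem 3]{Sh} has a bound related to the
case $n=1$ of \eqref{key}. From \cite{HY} we take the use of the dilations
$\gamma\mapsto\gamma^j$ and of a generalized Riesz product. Our contribution
is the count in Lemma \ref{count}, which treats all $n$ at once.

The whole proof is in Section 3. As in \cite{HY}, the return from proportional
subsets to the Sidon property is Pisier's criterion. Section 4 deals with
torsion. Section 5 proves Pisier's criterion, so that the paper depends on no
deep result; a reader who accepts the criterion may omit that section.

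\section{Definitions and background}

All integrals over compact groups are taken with respect to normalized Haar
measure, $\T$ is the unit circle, and $\one$ is the identity of $\Gamma$. A
general reference is \cite{GH}.

\begin{definition}
The \textbf{Sidon constant} of $E\subseteq\Gamma$ is the least $S\le\infty$
such that
\[
\sum|a_\gamma|\le S\,\Bigl\|\sum a_\gamma\gamma\Bigr\|_\infty
\]
for all finitely supported complex families $(a_\gamma)_{\gamma\in E}$. We
call $E$ a \textbf{Sidon set} if $S<\infty$.
\end{definition}

By the Hahn--Banach theorem, every function on such a set that is bounded by
one agrees there with $\widehat\mu$ for some measure $\mu$ on $G$ with
$\|\mu\|\le S$.

\begin{definition}
A set $H\subseteq\Gamma$ is \textbf{$n$-degree independent} if an identity
$\prod\gamma_i^{m_i}=\one$, with distinct $\gamma_i\in H$ and integers
$|m_i|\le n$, can hold only when each factor $\gamma_i^{m_i}$ is $\one$. For
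$n=1$ we say that $H$ is \textbf{quasi-independent}.
\end{definition}

If no element of $H$ has order at most $n$, the requirement is simply that all
$m_i$ vanish. This applies to every subset of $\Gamma\setminus\{\one\}$ when
$\Gamma$ is torsion-free or $n=1$.

\textbf{Terminology:} A set $E$ has a property \emph{proportionally} if, for
some $\delta>0$, each finite $F\subseteq E$ contains a set with that property
and with at least $\delta|F|$ elements.

Sidon sets are known to be proportionally $I_0$ \cite{Ra} and, in torsion-free
groups, proportionally $\varepsilon$-Kronecker for a suitable $\varepsilon$
\cite{GH5}. In groups of bounded torsion they are even finite unions of
quasi-independent sets, apart from the identity \cite{Le}. The only result of
this kind that we use is the sufficiency half of Pisier's characterization.

\begin{theorem}[Pisier \cite{P1,P2}]\label{Pisier}
If $E\subseteq\Gamma\setminus\{\one\}$ is proportionally quasi-independent,
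then $E$ is Sidon.
\end{theorem}

\section{Torsion-free groups}

The first three lemmas are valid in any $\Gamma$. We start with a special case
of Rudin's inequality \cite{Ru} and its standard proof.

\begin{lemma}\label{Rudin}
Let $F$ be a finite set with Sidon constant at most $S$, and let
$f=\sum_{\gamma\in F}\gamma$. Then $\|f\|_{2d}\le S\sqrt{d|F|}$ for every
integer $d\ge1$.
\end{lemma}

\begin{proof}
For $z\in\T^F$ put $f_z=\sum z_\gamma\gamma$. Then $f=f_z*\mu$ for a measure
with $\widehat\mu(\gamma)=\overline{z_\gamma}$ on $F$ and $\|\mu\|\le S$, so
$\|f\|_{2d}\le S\|f_z\|_{2d}$. For each $x\in G$, the integral
$\int|f_z(x)|^{2d}\,dz$ is the number of pairs of $d$-tuples from $F$ that are
rearrangements of each other. Averaging over $z$ therefore gives
$\|f\|_{2d}^{2d}\le S^{2d}\,d!\,|F|^d\le(S^2d|F|)^d$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{count}
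Let $F$ be a non-empty finite set with no element of order at most $n$, and
let $d$ be the largest size of an $n$-degree independent subset of $F$. Then
\[
|F|<4\,\|g\|_{2d},\qquad\text{where}\quad
g=\sum_{\gamma\in F}\ \sum_{1\le|j|\le n}\gamma^j .
\]
\end{lemma}

\begin{proof}
Note that $d\ge1$. For $I\subseteq\{1,\dots,2d\}$, let $T_I$ be the set of
tuples $(\gamma_1,\dots,\gamma_{2d})\in F^{2d}$ such that
\[
\prod_{i\in I}\gamma_i^{m_i}=\one\quad\text{for some integers }m_i
\text{ with }1\le|m_i|\le n .
\]
Thus $T_\emptyset=F^{2d}$, and $T_I\cap T_J\subseteq T_{I\cup J}$ when $I$ and
$J$ are disjoint.

Given a tuple, take a maximal $I$ for which it belongs to $T_I$. It then
belongs to no $T_J$ with $J$ non-empty and disjoint from $I$. So its entries
outside $I$ are distinct (as $\gamma\gamma^{-1}=\one$) and form an $n$-degree
independent set. There are at most $d$ of them. Hence the sets $T_I$ with
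$|I|\ge d$ cover $F^{2d}$.

On the other hand, $\int g^{|I|}$ is the number of choices of
$(\gamma_i,m_i)_{i\in I}$ with product $\one$. If $\|g\|_{2d}\le|F|/4$, then
for $|I|\ge d$ we get
\[
|T_I|\le|F|^{2d-|I|}\int g^{|I|}\le|F|^{2d-|I|}\,\|g\|_{2d}^{|I|}
\le4^{-d}|F|^{2d}.
\]
There are fewer than $4^d$ such $I$, so these sets cannot cover $F^{2d}$.
\end{proof}

To pass from independence to small Sidon constants, we multiply Fej\'er
kernels.

\begin{lemma}\label{Fejer}
Let $n\ge2$. A finite $n$-degree independent set $H$ with no element of order
at most $n$ has Sidon constant at most $n/(n-1)$.
\end{lemma}

\begin{proof}
Let $f=\sum_{\gamma\in H}a_\gamma\gamma$, and write
$a_\gamma=|a_\gamma|\omega_\gamma$ with $\omega_\gamma\in\T$. Put
\[
P=\prod_{\gamma\in H}K(\omega_\gamma\gamma),\qquad
K(w)=\sum_{|j|<n}\Bigl(1-\frac{|j|}{n}\Bigr)w^j\ge0\quad(w\in\T).
\]
All exponents in the expansions of $P$ and of $\gamma P$, for $\gamma\in H$,
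are bounded by $n$. By independence, only the term with all exponents zero has
non-zero integral. Thus $\int P=1$ and
$\int\gamma P=(1-1/n)\overline{\omega_\gamma}$, whence
$(1-1/n)\sum|a_\gamma|=\int fP\le\|f\|_\infty$.
\end{proof}

\begin{proposition}\label{indep}
Suppose $\Gamma$ is torsion-free and $F\subseteq\Gamma\setminus\{\one\}$ is a
finite set with Sidon constant at most $S$. Then $F$ has an $n$-degree
independent subset with at least $|F|/(8nS)^2$ elements.
\end{proposition}

\begin{proof}
We may assume $F\ne\emptyset$. Let $f$, $g$ and $d$ be as in Lemmas
\ref{Rudin} and \ref{count}, so that $g(x)=\sum_{1\le|j|\le n}f(x^j)$. For
$j\ne0$ the map $x\mapsto x^j$ preserves Haar measure, because
$\int\gamma^j=\int\gamma$ for every character $\gamma$ when $\Gamma$ is
torsion-free. The triangle inequality and the two lemmas now give
\[
|F|<4\|g\|_{2d}\le8n\|f\|_{2d}\le8nS\sqrt{d|F|}.\qedhere
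\]
\end{proof}

The theorem of Hare and Yang \cite[Theorem 2]{HY} follows at once.

\begin{theorem}\label{main}
For a torsion-free group $\Gamma$ and a set
$E\subseteq\Gamma\setminus\{\one\}$, these conditions are equivalent:
\begin{enumerate}
\item $E$ is a Sidon set;
\item $E$ is proportionally $n$-degree independent for every $n\ge1$;
\item for every $\varepsilon>0$, $E$ is proportionally Sidon with constant at
most $1+\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{indep} shows that (1) implies (2). Lemma \ref{Fejer}, with
$n\ge1+1/\varepsilon$, shows that (2) implies (3). If (3) holds, take
$\varepsilon=1$ and apply Proposition \ref{indep}, with $n=1$ and $S=2$, to the
subsets it provides. We find that $E$ is proportionally quasi-independent, so
(1) holds by Theorem \ref{Pisier}.
\end{proof}

\begin{remark}
If $E$ has Sidon constant $S$, the proportion obtained in (2) is
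$(8nS)^{-2}$. For $\varepsilon\le1$ we can choose $n\le3/\varepsilon$, so the
proportion in (3) is at least $\varepsilon^2/(24S)^2$.
\end{remark}

\section{Groups with torsion}

Hare and Yang showed that (1) implies (3) in $\bigoplus\mathbb{Z}_{p_i}$ when
the primes $p_i$ tend to infinity, and that this fails in an infinite sum of
copies of one $\mathbb{Z}_p$. The proof above shows that their counterexample
is the only obstruction.

\begin{proposition}
The three conditions of Theorem \ref{main} are equivalent for all
$E\subseteq\Gamma\setminus\{\one\}$ if and only if, for each prime $p$, the
group $\Gamma$ has only finitely many elements of order $p$.
\end{proposition}

\begin{proof}
Write $\Gamma[j]=\{\gamma:\gamma^j=\one\}$, and suppose that $\Gamma[p]$ is
finite for all primes $p$. Since $|\Gamma[jk]|\le|\Gamma[j]|\,|\Gamma[k]|$, the
number $M=|\Gamma[n!]|$ is finite. For $1\le|j|\le n$, the map $x\mapsto x^j$
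carries Haar measure to the Haar measure of a closed subgroup of index
$|\Gamma[j]|\le M$. Hence
\[
\int|f(x^j)|^{2d}\,dx\le M\int|f|^{2d}.
\]
So Proposition \ref{indep} holds, with proportion $M^{-1}(8nS)^{-2}$, for sets
with no element of order at most $n$.

There are at most $M$ elements of such small order. Removing them from a set
of size at least $2M$ leaves at least half of it. In a smaller non-empty set
we can use a singleton, which is $n$-degree independent and has Sidon constant
one. With this adjustment, the proof of Theorem \ref{main} applies.

For the converse we use the example in \cite{HY}. If $\Gamma[p]$ is infinite,
let $E$ be a basis of it over $\mathbb{Z}_p$. This set is quasi-independent,
and so it is Sidon. But distinct $\gamma,\chi\in E$ satisfy
$\|\gamma+e^{i\pi/p}\chi\|_\infty=2\cos(\pi/2p)$. Every subset of $E$ with more
than one element thus has Sidon constant at least $\sec(\pi/2p)>1$, and (3)
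fails.
\end{proof}

\section{A short proof of Pisier's criterion}

We prove Theorem \ref{Pisier} with a Riesz product whose factors are centred
one at a time, so that it is a probability density whatever relations hold
among the characters. This takes the place of the decomposition into scales in
\cite{Bo,Ka}. The construction is a linear-tilt localization in the sense of
Chen and Eldan \cite{CE}, and martingale Riesz products were applied to Sidon
problems by Bourgain and Lewko \cite{BL}. The last step is the convolution
device of Drury \cite{Dr} and Rider \cite{Ri}.

\begin{proof}[Proof of Theorem \ref{Pisier}]
Let $E$ be proportionally quasi-independent with proportion $\delta\le1$. Take
$f=\sum_{k=1}^Na_k\gamma_k$, with distinct $\gamma_k\in E$ and
$|a_1|\ge\dots\ge|a_N|$. We may replace $G$ by $G\times\T$ and $\gamma_k$ by
$(x,w)\mapsto\gamma_k(x)w$, since this preserves $\|f\|_\infty$ and
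quasi-independence. So we assume that $\gamma_j\gamma_k\ne\one$ for all $j,k$.

\emph{Step 1: the product.} For $x\in G$ and $z\in\T^N$, set $P_0=1$ and
\begin{align*}
c_k(z)&=\int\gamma_k(x)P_{k-1}(x,z)\,dx,\\
P_k(x,z)&=P_{k-1}(x,z)\Bigl(1+\tfrac12\re\bigl[\overline{z_k}\,
(\gamma_k(x)-c_k(z))\bigr]\Bigr).
\end{align*}
By induction, $|c_k|\le1$ and each $P_k(\cdot,z)$ is a probability density on
$G$. The functions $c_k$ and $P_{k-1}$ do not involve $z_k,\dots,z_N$, and
$\int P_k\,dz_k=P_{k-1}$.

Let $\E$ denote expectation for the probability measure $P_N\,dx\,dz$. Under
this measure $z$ is uniformly distributed, and for a function of
$x,z_1,\dots,z_k$ we may replace $P_N$ by $P_k$. Put $v_k=1-\E|c_k|^2$. Then
\begin{equation}\label{means}
\begin{gathered}
\E(\overline{c_k}\gamma_k)=1-v_k,\qquad\E(\overline{z_k}c_k)=0,\\
\E(\overline{z_k}\gamma_k)=\frac14\iint\gamma_k\,
\overline{(\gamma_k-c_k)}\,P_{k-1}\,dx\,dz=\frac{v_k}{4}.
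\end{gathered}
\end{equation}

\emph{Step 2: the $v_k$ are large on average.} Fix $m\le N$, and choose
$H\subseteq\{1,\dots,m\}$ with $|H|\ge\delta m$ and $\{\gamma_k:k\in H\}$
quasi-independent. The positive function
\[
Q=\prod_{k\in H}\bigl(1+\tfrac12\re[\overline{c_k}\gamma_k]\bigr)
\]
satisfies $\int Q\,dx=1$ for every $z$. Hence $\E(Q/P_m)\le1$, and Jensen's
inequality gives $\E\log Q\le\E\log P_m$. We use $\log(1+s)\ge s-s^2$, valid
for $|s|\le\frac12$, on the factors of $Q$, and $\log(1+s)\le s$ on those of
$P_m$. By \eqref{means},
\[
\frac14\sum_{k\in H}(1-v_k)\le\E\log Q\le\E\log P_m\le\frac18\sum_{k\le m}v_k .
\]
As $v_k\ge0$, it follows that $\sum_{k\le m}v_k\ge2\delta m/3$ for every $m$.
Summation by parts gives $\sum|a_k|v_k\ge(2\delta/3)\sum|a_k|$, and so, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{weights}
\sum|a_k|v_k^2\ge\frac{4\delta^2}{9}\sum|a_k| .
\end{equation}

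\emph{Step 3: convolution.} Let $h_k(z)=\int\gamma_k(x)P_N(x,z)\,dx$. Then
$|h_k|\le1$, and \eqref{means} says that $\widehat{h_k}(e_k)=v_k/4$, where
$e_k$ is the $k$th basis vector of $\mathbb{Z}^N$. For $y\in G$ write
$y\cdot z=(\gamma_j(y)z_j)_{j\le N}$. Induction on $k$ shows that
\[
c_k(y\cdot z)=\gamma_k(y)c_k(z),\qquad P_k(xy,y\cdot z)=P_k(x,z),
\]
and therefore $h_k(y\cdot z)=\gamma_k(y)h_k(z)$. Thus $\widehat{h_k}(\ell)=0$
unless $\prod_j\gamma_j^{\ell_j}=\gamma_k$. By our initial reduction, the only
such $\ell\in\mathbb{Z}^N$ with $\sum|\ell_j|\le1$ is $e_k$.

Write $a_k=|a_k|\omega_k$ with $\omega_k\in\T$, let $t=\delta^2/72$, and
consider the probability density $R(u)=\prod_j(1+2t\re[\omega_ju_j])$ on
$\T^N$. It satisfies $\int u_kR=t\overline{\omega_k}$, and
$|\int u^\ell R|\le t^2$ when $\sum|\ell_j|\ge2$. Parseval's identity gives
$\sum_\ell|\widehat{h_k}(\ell)|^2\le1$ and
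\[
\int f(xy^{-1})P_N(x,zu)P_N(y,z)R(u)\,dx\,dy\,dz\,du
=\sum_ka_k\sum_\ell|\widehat{h_k}(\ell)|^2\int u^\ell R(u)\,du .
\]
The left side is an average of values of $f$. Separating the terms $\ell=e_k$
on the right and using \eqref{weights}, we conclude that
\[
\|f\|_\infty\ge\sum_k|a_k|\Bigl(\frac{t\,v_k^2}{16}-t^2\Bigr)
\ge\Bigl(\frac{t\,\delta^2}{36}-t^2\Bigr)\sum_k|a_k|
=\frac{\delta^4}{72^2}\sum_k|a_k| .
\]
So $E$ is Sidon, with constant at most $72^2\delta^{-4}$.
\end{proof}

\end{document}
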